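\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\renewcommand\H{\mathbb H}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\del{\partial}
\newcommand\ind{\operatorname{ind}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Bun{\operatorname{Bun}}
\newcommand\Th{\operatorname{Th}}
\newcommand\conn{\mathbin{\sharp}}
\newcommand\Top{\mathit{Top}}
\newcommand\PL{\mathit{PL}}
\newcommand\Spin{\mathrm{Spin}}
\newcommand\KS{\mathrm{KS}}
\newcommand\ks{\mathrm{ks}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}
\numberwithin{Lemma}{section}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

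\title[The $t$-invariant and a Rokhlin congruence]{The Crowley-Goette $t$-invariant and a Rokhlin congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R55, 57R20, 57Q25, 58J28}
\keywords{$t$-invariant, quaternionic line bundle, exotic homeomorphism, $J$-homomorphism}

\begin{abstract}
We give a short proof of the theorem of Crowley and Goette that the $t$-invariant classifies $2$-connected rational homology $7$-spheres up to almost diffeomorphism and recognises the exotic homeomorphisms between them. The simplification lies in the statement about homeomorphisms. We replace structure sets, pinch maps and tangential surgery by one congruence for topological spin $8$-manifolds, which we read off from the bottom cells of a Thom spectrum. The resulting formula for the Kirby-Siebenmann invariant holds for every spin $7$-manifold on which the $t$-invariant is defined.
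\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{CG}, Crowley and Goette attached to each closed smooth spin $7$-manifold~$M$ with $H^4(M;\Q)=0$ a function
\[ t_M\colon\Bun(M)\longrightarrow\Q/\Z \]
on the set $\Bun(M)=[M,BS^3]$ of quaternionic line bundles. Like the Eells-Kuiper invariant~$\mu$ of~\cite{EK} and the Kreck-Stolz invariants~\cite{KS}, it measures the failure of an index formula on a coboundary. Their main result says that for $2$-connected manifolds this function classifies the manifold up to homotopy spheres, and also decides which homeomorphisms can be deformed to piecewise linear (PL) ones.

In this paper we give a simpler proof of that result. It consists of the three statements below, numbered as in the December 2010 version of~\cite{CG}. All manifolds are compact, connected and oriented, and they are smooth unless called topological. Homeomorphisms and diffeomorphisms preserve orientations.

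The first statement compares $t_M$ with Crowley's quadratic linking function $q_M\colon H^4(M)\to\Q/\Z$ from~\cite{Cr}, which we recall in~\eqref{eq:q}.

\begin{Theorem}\label{thm:bundles}
If $M$ is a $2$-connected rational homology $7$-sphere, then
\begin{enumerate}
\item every class in $H^4(M)$ equals $c_2(E)$ for some $E\in\Bun(M)$,
\item $q_M\circ c_2=12\,t_M$,
\item a bundle $E\in\Bun(M)$ is determined by $c_2(E)$ and $t_M(E)$.
\end{enumerate}
\end{Theorem}

An {\em isomorphism\/} from $t_M$ to $t_N$ is a bijection $\Bun(M)\to\Bun(N)$ that preserves~$t$ and covers, via~$c_2$, a group isomorphism $H^4(M)\to H^4(N)$.

\begin{Corollary}\label{cor:class}
Two $2$-connected rational homology $7$-spheres $M$ and $N$ have isomorphic $t$-invariants if and only if $N\cong M\conn\Sigma$ for some homotopy sphere~$\Sigma$. They are diffeomorphic if and only if, in addition, $\mu(M)=\mu(N)$.
\end{Corollary}

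A homeomorphism $h\colon N\to M$ is {\em exotic\/} if its homotopy class contains no PL homeomorphism. We write $\KS(h)\in H^3(M;\Z/2)$ for its Kirby-Siebenmann invariant and $[M]_2$ for the mod~$2$ fundamental class.

\begin{Theorem}\label{thm:homeo}
Let $h\colon N\to M$ be a homeomorphism of closed spin $7$-manifolds that preserves the spin structures, and let $H^4(M;\Q)=0$.
\begin{enumerate}
\item Every $E\in\Bun(M)$ satisfies
\[ t_N(h^*E)-t_M(E)=\bigl(\KS(h)\smile c_2(E)\bigr)[M]_2\quad\in\quad\Z/2\subset\Q/\Z\;. \]
\item If $M$ is $2$-connected, then
\[ h\text{ is exotic}\quad\Longleftrightarrow\quad\KS(h)\ne0\quad\Longleftrightarrow\quad t_N\circ h^*\ne t_M\;. \]
\end{enumerate}
\end{Theorem}

Crowley and Goette prove Theorem~\ref{thm:homeo} for $2$-connected~$M$, where the condition on spin structures is automatic. Their proof, the only earlier one that we know, is by far the longest of the three. It computes the PL and topological structure sets of~$M$, constructs elements in~$\pi_7$ of a Moore space, and uses them to define pinch maps. The normal invariants of these maps are found by tangential surgery, which shows that they model all exotic homeomorphisms. The formula is then checked on the models.

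We need none of these steps. Instead we glue two coboundaries along $h$ itself. This gives a closed topological spin $8$-manifold~$X$ with a quaternionic line bundle. The formula is then the congruence
\begin{equation}\label{eq:main}
\bigl(c\smile(c+p_X)\bigr)[X]\equiv12\,(c\smile\ks_X)[X]_2\pmod{24}\;,
\end{equation}
where $c$ is the second Chern class of the bundle, $p_X$ is half the first Pontrjagin class and $\ks_X$ is the Kirby-Siebenmann class. We deduce~\eqref{eq:main} from the Hurewicz theorem. From triangulation theory we use only the basic facts in Theorem~\ref{thm:KS}, on which the original proof also depends.

The proof of~\eqref{eq:main} adapts the idea of Milnor and Kervaire~\cite{MK} of deriving Rokhlin's theorem from the $J$-homomorphism. Topological spin $8$-manifolds were used to study homeomorphisms of $7$-manifolds in~\cite{KS} and~\cite[Lemma~2.4]{CN}. For Theorem~\ref{thm:bundles} and Corollary~\ref{cor:class} we claim no new idea. The first is proved by a shortened form of the argument in~\cite{CG}. The second is deduced there from~\cite[Theorem~A]{Cr}; we prove it directly, by the handlebody method of Wilkens~\cite{Wi} and Crowley~\cite{Cr}. Thus no result of~\cite{CG} or~\cite{Cr} is assumed. The results of~\cite{CG} on the $e$-invariant and on~$\H P^k$ are not treated here.

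Section~\ref{sec:numbers} expresses the $t$-invariant as a characteristic number and proves~\eqref{eq:main}. Section~\ref{sec:seven} derives the three statements above.

\section{Characteristic Numbers}\label{sec:numbers}

This section concerns the number $c\,(c+p)$ on spin $8$-manifolds. Section~\ref{ss:t} treats smooth manifolds with boundary, where it computes the $t$-invariant. Section~\ref{ss:top} collects what we need about topological bundles, and Section~\ref{ss:rokhlin} treats closed topological manifolds.

\subsection{Coboundaries and the \texorpdfstring{$t$}{t}-invariant}\label{ss:t}

Let $p\in H^4(B\Spin)$ be the generator with $2p=p_1$. Let $M$ be a closed spin $7$-manifold with $H^4(M;\Q)=0$, so that $H^3(M;\Q)=0$ by duality, and let $E\in\Bun(M)$.

Choose a metric on~$M$, an $S^3$-connection on~$E$, and a $3$-form $\hat c$ whose differential is the Chern-Weil form $c_2(\nabla^E)$. Write $D_M$ and $D_M^E$ for the untwisted and twisted Dirac operators, and put $\bar\eta=\frac12(\eta+\dim\ker)$. In dimension~$7$ the definition in~\cite{CG} reads
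\[ t_M(E)=\frac12\,\bar\eta(D_M^E)-\bar\eta(D_M)-\frac1{24}\int_M\hat c\wedge\bigl(c_2(\nabla^E)+p(\nabla^{TM})\bigr)\quad\in\quad\R/\Z\;. \]

If $M=\del W$, then each $x\in H^4(W)$ has a unique rational lift $\hat x\in H^4(W,M;\Q)$. We obtain a symmetric pairing $x\cdot y=(\hat x\smile y)[W,M]\in\Q$ on $H^4(W)$.

\begin{Lemma}\label{lem:t}
The pair $(M,E)$ bounds a pair $(W,\overline E)$ with $W$ spin and $3$-connected. For every spin coboundary $(W,\overline E)$, with $c=c_2(\overline E)$, we have
\begin{equation}\label{eq:t}
t_M(E)=\frac{c\cdot(c+p_W)}{24}\quad\in\quad\Q/\Z\;.
\end{equation}
\end{Lemma}

\begin{proof}
The cells of $BS^3=\H P^\infty$ have dimensions divisible by~$4$, and $\Omega_3^\Spin=\Omega_7^\Spin=0$ by~\cite{Mi}. Hence $\Omega^\Spin_7(BS^3)=0$. As $B\Spin\times BS^3$ is $3$-connected, surgeries on spheres of dimension at most~$3$ make a coboundary $3$-connected.

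Extend the metric and connection over~$W$, as products near~$M$. We have $\widehat A=1-p/12+\cdots$ and $\ch(\overline E)=2-c+c^2/12$. In terms of Chern-Weil forms, the Atiyah-Patodi-Singer formula $\ind=\int_W\widehat A\ch-\bar\eta$ of~\cite{APS} therefore gives
\[ \frac12\ind D_W^{\overline E}-\ind D_W=\frac1{24}\int_Wc\wedge(c+p)-\frac12\,\bar\eta(D_M^E)+\bar\eta(D_M)\;. \]
The left side is an integer, because the half spinor bundles are real and $\overline E$ is quaternionic. Finally, $\int_Wc\wedge(c+p)-\int_M\hat c\wedge(c+p)$ is the de Rham expression for $c\cdot(c+p_W)$.
\end{proof}

In particular, neither side of~\eqref{eq:t} depends on the choices made, and $t$ vanishes on trivial bundles. Taking the boundary connected sum of two coboundaries gives
\begin{equation}\label{eq:add}
t_{M_0\conn M_1}(E_0\conn E_1)=t_{M_0}(E_0)+t_{M_1}(E_1)\;.
\end{equation}

\subsection{Topological bundles}\label{ss:top}

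Let $BO$, $B\PL$, $B\Top$ and $BG$ classify stable vector bundles, PL bundles, topological bundles and spherical fibrations. We use three classical facts:
\begin{itemize}
\item $\PL/O$ is $6$-connected;
\item $\pi_3(BO)=0$, and $\pi_4(BO)\cong\Z$ has a generator $\gamma$ with $p(\gamma)=1$;
\item the image $J\gamma$ of $\gamma$ generates $\pi_4(BG)=\pi_3^S\cong\Z/24$.
\end{itemize}
We identify $\pi_3^S$ with $\Z/24$ so that $J\gamma=1$.

\begin{Theorem}[Kirby-Siebenmann~\cite{KiSi}]\label{thm:KS}
\leavevmode
\begin{enumerate}
\item $B\PL$ is the homotopy fibre of a map $\ks\colon B\Top\to K(\Z/2,4)$.
\item The group $\pi_4(G/\Top)$ is infinite cyclic.
\item Let $h\colon N\to M$ be a homeomorphism of closed PL manifolds of dimension at least~$5$. The PL structure of~$M$ and the one transported from~$N$ give two null-homotopies of $\ks_M\colon M\to K(\Z/2,4)$. Their difference $\KS(h)\in H^3(M;\Z/2)$ vanishes if and only if $h$ is isotopic to a PL homeomorphism.
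\end{enumerate}
\end{Theorem}

By part~(1), we have $\pi_3(B\Top)=0$ and an exact sequence
\[ 0\longrightarrow\Z\gamma\longrightarrow\pi_4(B\Top)\stackrel{\ks}\longrightarrow\Z/2\longrightarrow0\;. \]
We extend $p$ to a homomorphism on $\pi_4(B\Top)$ by $p(\xi)=\frac12p(2\xi)$. The next lemma describes $J\colon\pi_4(B\Top)\to\pi_4(BG)$. It is a form of the known computation of $\pi_4(B\Top)$; compare~\cite{HW,Mg,Kr}.

\begin{Lemma}\label{lem:J}
For each $\xi\in\pi_4(B\Top)$, the number $p(\xi)$ is an integer, and
\[ J\xi=p(\xi)+12\,\ks(\xi)\quad\in\quad\Z/24\;. \]
\end{Lemma}

\begin{proof}
The kernel of $J$ is the image of $\pi_4(G/\Top)$, so it is cyclic. Let $\beta$ generate it. Since $J\gamma=1$, the elements $\gamma$ and $\beta$ generate $\pi_4(B\Top)$, and therefore $\ks(\beta)=1$. The infinite cyclic group $\ker J\cap\Z\gamma$ is now generated both by $2\beta$ and by $24\gamma$. Thus $p(\beta)=\pm12$, and both claims hold for the generators $\gamma$ and~$\beta$.
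\end{proof}

Let $B$ be the $2$-connected cover of $B\Top$. A spin structure on a topological bundle is a lift to~$B$; for vector bundles this is the usual notion. The space $B$ is $3$-connected, so
\[ H_4(B)=\pi_4(B)=\pi_4(B\Top)\;. \]
Hence $p$ and $\ks$ can be viewed as classes in $H^4(B)$ and $H^4(B;\Z/2)$, and $p$ restricts to the usual class on $B\Spin$. Both classes are additive under Whitney sums, because $H_4(B\times B)=H_4(B)\oplus H_4(B)$.

\subsection{A Rokhlin congruence}\label{ss:rokhlin}

We now prove the congruence announced in the introduction.

\begin{Proposition}\label{prop:rokhlin}
Let $X$ be a closed topological spin $8$-manifold, let $E\in\Bun(X)$, and put $c=c_2(E)$. Then~\eqref{eq:main} holds.
\end{Proposition}

\begin{proof}
Embed $X$ in a large sphere $S^{8+k}$ with a normal $\R^k$-bundle~$\nu$. Let $f\colon X\to B$ classify the spin bundle $\nu\oplus E$, and put
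\[ \xi=f_*\bigl(c\frown[X]\bigr)\quad\in\quad H_4(B)=\pi_4(B\Top)\;. \]
As a real vector bundle, $E$ has Euler class~$c$, and $p(E)=-c$ and $\ks(E)=0$. Therefore
\[ p(\xi)=-\bigl(c\smile(c+p_X)\bigr)[X]\qquad\text{and}\qquad\ks(\xi)=(c\smile\ks_X)[X]_2\;. \]
By Lemma~\ref{lem:J}, it suffices to show that $J\xi=0$.

Let $T$ be the Thom spectrum of the universal bundle over~$B$, with bottom cell~$S^0$. Since $B$ is $3$-connected, the Hurewicz and Thom isomorphisms give
\[ \pi_4(T,S^0)\cong H_4(T,S^0)\cong H_4(T)\cong H_4(B)\;. \]
The exact homotopy sequence of $(T,S^0)$ thus contains
\begin{equation}\label{eq:exact}
\pi_4(T)\longrightarrow H_4(B)\stackrel\del\longrightarrow\pi_3^S\;,
\end{equation}
where the first arrow is the Hurewicz map followed by the Thom isomorphism. A bundle $\zeta\colon S^4\to B$ has Thom spectrum $S^0\cup_{\pm J\zeta}e^4$. By naturality, $\del=\pm J$.

Now compose the Pontrjagin-Thom collapse with the map of Thom spaces given by the zero section of~$E$,
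\[ S^{8+k}\longrightarrow\Th(\nu)\longrightarrow\Th(\nu\oplus E)\;. \]
Under the Thom isomorphisms, the first map sends the fundamental class to~$[X]$, and the second is the cap product with the Euler class~$c$. Since $\nu\oplus E$ has rank $k+4$, composing with the map induced by~$f$ gives an element of $\pi_4(T)$, whose image in $H_4(B)$ is~$\xi$. By exactness of~\eqref{eq:exact}, we conclude that $J\xi=0$.
\end{proof}

\begin{Remark}
Suppose that $X$ is smooth, and let $Y$ be the zero set of a transverse section of~$E$, a quaternionic divisor in the language of~\cite{CG}. Then $Y$ is a spin $4$-manifold with stable normal bundle $(\nu\oplus E)|_Y$, and~\eqref{eq:main} is Rokhlin's theorem for~$Y$. The proof above never constructs~$Y$, so it needs no topological transversality and no theory of $4$-manifolds.
\end{Remark}

\section{Applications to \texorpdfstring{$7$}{7}-manifolds}\label{sec:seven}

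In Section~\ref{ss:class} we prove Theorem~\ref{thm:bundles} and Corollary~\ref{cor:class}. In Section~\ref{ss:homeo} we prove Theorem~\ref{thm:homeo}, which uses only Theorem~\ref{thm:bundles}\,(1) from Section~\ref{ss:class}.

\subsection{Bundles and classification in the \texorpdfstring{$2$}{2}-connected case}\label{ss:class}

Let $M$ be a $2$-connected rational homology $7$-sphere and let $W$ be a $3$-connected coboundary. By Smale~\cite{Sm}, a $3$-connected $8$-manifold with non-empty $2$-connected boundary is a {\em handlebody}, that is, a disc $D^8$ with $4$-handles attached. In particular $W$ has the homotopy type of a wedge of $4$-spheres. Put $L_W=H^4(W,M)\cong H_4(W)$. Since $H^3(M)=0$ and $H^5(W,M)\cong H_3(W)=0$, the sequence
\begin{equation}\label{eq:pres}
0\longrightarrow L_W\longrightarrow H^4(W)=\Hom(L_W,\Z)\longrightarrow H^4(M)\longrightarrow0
\end{equation}
is exact. The quadratic linking function is given by
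\begin{equation}\label{eq:q}
q_M(x|_M)=\frac{x\cdot(x+p_W)}2\quad\in\quad\Q/\Z\qquad\text{for }x\in H^4(W)\;.
\end{equation}
The next proof also shows that it is well defined.

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Over a complex of dimension at most~$4$, the map $c_2\colon\Bun\to H^4$ is bijective, since $BS^3$ is $3$-connected. Thus each $x\in H^4(W)$ is the second Chern class of a bundle over~$W$. Let $E_x$ be its restriction to~$M$. Part~(1) follows from~\eqref{eq:pres}.

For $M=S^7$, take $W=\H P^2\setminus\operatorname{int}D^8$ and $x=p_W$. Here $x\cdot x=1$, so $t_{S^7}(E_x)=\frac1{12}$. By~\eqref{eq:add}, $t_{S^7}$ is a homomorphism on $\Bun(S^7)\cong\pi_6(S^3)$, and this group is $\Z/12$ by~\cite{To}. Hence $t_{S^7}$ is an isomorphism onto $\frac1{12}\Z/\Z$.

For general~$M$, the complement of an open disc is simply connected with reduced homology only in degree~$3$. So it has the homotopy type of a complex of dimension at most~$4$. Two bundles with $c_2(E)=c_2(E')$ therefore agree off a disc, which means that $E'=E\conn F$ for some $F\in\Bun(S^7)$. By~\eqref{eq:add},
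\[ t_M(E')-t_M(E)=t_{S^7}(F)\quad\in\quad\tfrac1{12}\Z/\Z\;. \]
If this difference vanishes, then $F$ is trivial, which proves~(3). The same equation shows that $12\,t_M(E)$ depends only on $c_2(E)$. By~\eqref{eq:t}, the value $12\,t_M(E_x)$ is the right side of~\eqref{eq:q}, which proves~(2).
\end{proof}

For the corollary we use Wall's description of handlebodies. The {\em triple\/} of a handlebody $W$ consists of $H_4(W)$, its intersection form, and the homomorphism $p_W\colon H_4(W)\to\Z$.

\begin{Theorem}[Wall~\cite{Wa}]\label{thm:Wall}
Handlebodies with isomorphic triples are diffeomorphic. Let $\Gamma$ be a free abelian group with a finite basis, $\lambda$ an integral symmetric bilinear form on~$\Gamma$, and $\alpha\colon\Gamma\to\Z$ a homomorphism with $\alpha(z)\equiv\lambda(z,z)$ mod~$2$ for all~$z$. Then $(\Gamma,\lambda,\alpha)$ is the triple of a handlebody whose handles represent the given basis.
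\end{Theorem}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Applying~\eqref{eq:add} with the trivial bundle on~$\Sigma$ shows that $M$ and $M\conn\Sigma$ have isomorphic $t$-invariants.

Conversely, let $t_M$ and $t_N$ be isomorphic. By Theorem~\ref{thm:bundles}, there is an isomorphism $A\colon H^4(M)\to H^4(N)$ with $q_N\circ A=q_M$. Choose handlebodies $W$ and $V$ with boundaries $M$ and~$N$, and define
\begin{gather*}
\Gamma=\bigl\{\,(x,y)\in H^4(W)\oplus H^4(V)\bigm|A(x|_M)=y|_N\,\bigr\}\;,\\
\lambda\bigl((x,y),(x',y')\bigr)=x\cdot x'-y\cdot y'\;,\qquad\alpha(x,y)=x\cdot p_W-y\cdot p_V\;.
\end{gather*}
The equation $q_N\circ A=q_M$ says that $\lambda(z,z)+\alpha(z)\in2\Z$ for all $z\in\Gamma$. By polarisation $\lambda$ is integral, and then so is~$\alpha$. Put $n=|H^4(M)|$. By~\eqref{eq:pres}, the sublattice $L_W\oplus L_V\subset\Gamma$ has index~$n$ and determinant~$\pm n^2$, so $\lambda$ is unimodular. As $\Gamma/L_W\cong H^4(V)$ is free, we can extend a basis of $L_W$ to one of~$\Gamma$.

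Let $Z$ be the handlebody given by Theorem~\ref{thm:Wall}. Its boundary is a homotopy sphere~$\Sigma$, because $\lambda$ is unimodular. The disc and the handles belonging to $L_W$ form a copy of~$W$, which we push into the interior of~$Z$. Let $C=Z\setminus\operatorname{int}W$. By excision and duality, the homology sequence of $(Z,C)$ becomes
\[ 0\longrightarrow H_4(C)\longrightarrow\Gamma\stackrel\lambda\longrightarrow\Hom(L_W,\Z)\;, \]
so $H_4(C)=L_W^\perp=L_V$.

Turning the remaining handles upside down presents $C$ as $\Sigma\times[0,1]$ with $4$-handles attached. Remove a tube $\operatorname{int}D^7\times[0,1]$ that misses these handles. Since $(\Sigma\setminus\operatorname{int}D^7)\times[0,1]$ is an $8$-disc, what remains is a handlebody. Its boundary is $\Sigma\conn(-M)$, and its triple is the restriction of $(\Gamma,\lambda,\alpha)$ to~$L_V$, which is the triple of~$-V$. Theorem~\ref{thm:Wall} gives $N\cong M\conn(-\Sigma)$.

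The second assertion follows because the diffeomorphism invariant $\mu$ is additive under connected sums, and vanishes on a homotopy $7$-sphere only if that sphere is standard~\cite{EK}.
\end{proof}

\subsection{The effect of a homeomorphism}\label{ss:homeo}

It remains to apply Proposition~\ref{prop:rokhlin} to the union of two coboundaries.

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
By Lemma~\ref{lem:t}, the pairs $(N,h^*E)$ and $(M,E)$ bound spin manifolds $V$ and $W$ carrying quaternionic line bundles. Then
\[ X=V\cup_h(-W) \]
is a closed topological spin manifold, and the two bundles glue to a bundle over~$X$. Let $c$ be its second Chern class. Rationally, $c$ is the sum of the relative lifts of $c|_V$ and~$c|_W$, since $H^3(M;\Q)=H^4(M;\Q)=0$. Moreover $p_X$ restricts to $p_V$ and~$p_W$. So~\eqref{eq:t} gives
\begin{equation}\label{eq:left}
\frac1{24}\bigl(c\smile(c+p_X)\bigr)[X]=t_N(h^*E)-t_M(E)\quad\in\quad\Q/\Z\;.
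\end{equation}

The smooth structures of $V$ and $W$ give null-homotopies of the map $\ks_X\colon X\to K(\Z/2,4)$ over the two halves of~$X$. Over $M$ these differ by $\KS(h)$, by definition. Hence $\ks_X=\delta\,\KS(h)$, where $\delta\colon H^3(M;\Z/2)\to H^4(X;\Z/2)$ is the Mayer-Vietoris coboundary. The Mayer-Vietoris boundary of $[X]_2$ is $[M]_2$, so
\begin{equation}\label{eq:right}
(c\smile\ks_X)[X]_2=\bigl(\KS(h)\smile c_2(E)\bigr)[M]_2\;.
\end{equation}
Part~(1) follows on dividing~\eqref{eq:main} by~$24$ and inserting \eqref{eq:left} and~\eqref{eq:right}.

For~(2), we prove the implications in a cycle. If $h$ is exotic, then $\KS(h)\ne0$ by Theorem~\ref{thm:KS}\,(3).

Suppose that $\KS(h)\ne0$. Since $H^5(M)=0$, Theorem~\ref{thm:bundles}\,(1) shows that every class in $H^4(M;\Z/2)$ is the reduction of some~$c_2(E)$. By Poincar\'e duality and part~(1), we get $t_N\circ h^*\ne t_M$.

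Finally, suppose that $h$ is homotopic to a PL homeomorphism~$g$. Then $h^*=g^*$ and $\KS(g)=0$, so part~(1) applied to~$g$ gives $t_N\circ h^*=t_M$.
\end{proof}

\begin{Remark}
The pinch maps of~\cite{CG} also show that, for a $2$-connected rational homology $7$-sphere~$M$, every $a\in H^3(M;\Z/2)$ is the invariant of a self-homeomorphism. This too can be recovered. By~\cite{KiSi}, some PL structure on $M$ differs from the given one by~$a$, and it is smoothable because $\PL/O$ is $6$-connected. This gives $h\colon N\to M$ with $\KS(h)=a$. Multiplying the formula of Theorem~\ref{thm:homeo} by~$12$ shows that $q_N\circ h^*=q_M$. The proof of Corollary~\ref{cor:class} then yields $N\cong M\conn\Sigma$, and hence a PL homeomorphism $g\colon M\to N$. We have $\KS(h\circ g)=a$.
\end{Remark}

\begin{thebibliography}{KiSi}

\bibitem[APS]{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, {\em Spectral asymmetry and Riemannian geometry.~I}, Math. Proc. Cambridge Philos. Soc. {\bf 77} (1975), 43--69.

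\bibitem[Cr]{Cr} D.~Crowley, {\em The classification of highly connected manifolds in dimensions 7 and 15}, Ph.D. thesis, Indiana University, 2002; arXiv:math/0203253.

\bibitem[CG]{CG} D.~Crowley and S.~Goette, {\em Kreck-Stolz invariants for quaternionic line bundles}, Trans. Amer. Math. Soc. {\bf 365} (2013), 3193--3225; arXiv:1012.5237.

\bibitem[CN]{CN} D.~Crowley and J.~Nordstr\"om, {\em The classification of $2$-connected $7$-manifolds}, Proc. London Math. Soc. {\bf 119} (2019), 1--54; arXiv:1406.2226.

\bibitem[EK]{EK} J.~Eells and N.~H. Kuiper, {\em An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. {\bf 60} (1962), 93--110.

\bibitem[HW]{HW} W.-C. Hsiang and C.~T.~C. Wall, {\em On homotopy tori~II}, Bull. London Math. Soc. {\bf 1} (1969), 341--342.

\bibitem[KiSi]{KiSi} R.~C. Kirby and L.~C. Siebenmann, {\em Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton University Press, 1977; see Essays I, IV and V and Annex~C.

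\bibitem[Kr]{Kr} L.~Kramer, {\em Projective planes and their look-alikes}, J. Differential Geom. {\bf 64} (2003), 1--55.

\bibitem[KS]{KS} M.~Kreck and S.~Stolz, {\em Some nondiffeomorphic homeomorphic homogeneous $7$-manifolds with positive sectional curvature}, J. Differential Geom. {\bf 33} (1991), 465--486; correction, ibid. {\bf 49} (1998), 203--204.

\bibitem[Mg]{Mg} R.~J. Milgram, {\em Some remarks on the Kirby-Siebenmann class}, in: Algebraic topology and transformation groups (G\"ottingen, 1987), Lecture Notes in Math. 1361, Springer, 1988, 247--252.

\bibitem[Mi]{Mi} J.~Milnor, {\em Spin structures on manifolds}, Enseignement Math. {\bf 9} (1963), 198--203.

\bibitem[MK]{MK} J.~Milnor and M.~Kervaire, {\em Bernoulli numbers, homotopy groups, and a theorem of Rohlin}, in: Proc. Internat. Congress Math. 1958, Cambridge University Press, 1960, 454--458.

\bibitem[Sm]{Sm} S.~Smale, {\em On the structure of manifolds}, Amer. J. Math. {\bf 84} (1962), 387--399.

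\bibitem[To]{To} H.~Toda, {\em Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\bibitem[Wa]{Wa} C.~T.~C. Wall, {\em Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. {\bf 75} (1962), 163--189.

\bibitem[Wi]{Wi} D.~L. Wilkens, {\em Closed $(s-1)$-connected $(2s+1)$-manifolds, $s=3,7$}, Bull. London Math. Soc. {\bf 4} (1972), 27--31.

\end{thebibliography}

\end{document}
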